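# Sharp survival estimates and coexistence below the filled-seed threshold in competing first passage percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** First passage percolation in a hostile environment (FPPHE) is a competition on $\mathbb Z^d$ between two processes. The process $FPP_1$ grows from the origin at rate $1$, and $FPP_\lambda$ grows at rate $\lambda$ from dormant seeds of density $p$. Finn and Stauffer proved that if the non-seeds percolate and $\lambda$ is small, then with positive probability $FPP_1$ occupies a positive density of sites. We prove the sharp form of this theorem. Given that the origin lies in the infinite cluster of non-seeds, with probability $1-O(\lambda)$ the process $FPP_1$ takes that whole cluster apart from a set of density $O(\lambda)$. Both errors have optimal order, and the bounds are locally uniform in $p$.

For $d\ge3$ we then establish coexistence strictly below the threshold $p'_c$ at which the survival of $FPP_\lambda$ is decided at time $0$, solving an open problem of Finn and Stauffer. We also prove their conjecture that the transition at $p'_c$ is sharp. Together, these results identify the typical outcome of FPPHE as $\lambda\to0$ for every $p$ at which the non-seeds percolate.

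## 1 Introduction

This paper concerns the coexistence of two random growth processes with different speeds. Finn and Stauffer [FS] showed that such coexistence occurs in FPPHE. In their regime, the seeds and the holes that they enclose already contain an infinite connected set, so the slow process survives without having to grow. They asked whether coexistence is possible outside this regime.

We show that it is. The proof needs an estimate for the fast process that is uniform in the seed density, and a lower bound on what the slow process gains by growing. We obtain the first from a multi-scale analysis that follows only the times at which boxes are entered. The same analysis determines the order of the loss suffered by the fast process.

### 1.1 First passage percolation in a hostile environment (FPPHE)

FPPHE was introduced by Sidoravicius and Stauffer [SS]. Each site other than the origin $o$ hosts a *seed* independently with probability $p$. Sites without a seed are called *open*. The process $FPP_1$ starts at $o$ and crosses edges at rate $1$. A seed sleeps until either process tries to enter it. It then joins $FPP_\lambda$, which crosses edges at rate $\lambda$. Occupied sites never change type.

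A process *survives* if it eventually occupies an infinite connected set. There is *coexistence* if both survive, and *strong survival* if only $FPP_1$ does.

Let $p_c$ be the critical probability of site percolation on $\mathbb Z^d$. Let $\mathcal C$ be the set of sites in infinite open clusters, and let $\theta(1-p)$ be its density. Let $\mathcal A$ be the set eventually occupied by $FPP_1$. If $FPP_1$ survives, then $o\in\mathcal A\subset\mathcal C$.

The sites of $X=\mathbb Z^d\setminus\mathcal C$ are the *filled seeds*. Let $\psi_n(p)$ be the probability that $X$ contains a path from $o$ to distance $n$, when seeds are sampled at all sites including $o$. Set

$$p'_c=\sup\{p:\psi_n(p)\to0\},\qquad p''_c=\sup\{p:\exists a>0,\ \psi_n(p)\le e^{-n^a}\text{ for all large }n\}.$$

In [FS] the origin is kept open and the path starts next to it, which gives the same thresholds.

### 1.2 Our results for FPPHE

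The main theorem of [FS] says that, for $p<1-p_c$ and $\lambda<\tilde\lambda(d,p)$, the set $\mathcal A$ has positive density with positive probability. Our first result sharpens it. It involves a finite-size correlation length $L(p)$ for site percolation, defined in Section 3.1, which is bounded on $[0,p_0]$ for each $p_0<1-p_c$. Densities are taken along cubes centred at $o$.

**Theorem 1.1.** *Let $d\ge2$. There is $C_0=C_0(d)$ such that, for all $p\in(0,1-p_c)$ and $\lambda>0$, with $\varepsilon=C_0L(p)^{2d}\lambda$,*

$$\mathbb P\big(o\in\mathcal C,\text{ and }\mathcal C\setminus\mathcal A\text{ has upper density greater than }\varepsilon\big)\le\varepsilon.$$

*The order $\lambda$ is optimal in both places. There is $c=c(d,p)>0$ such that, for $\lambda\le1$, the set $\mathcal C\setminus\mathcal A$ almost surely has lower density at least $c\lambda$, and $\mathbb P(o\in\mathcal C,\ \mathcal A\text{ is finite})\ge c\lambda$.*

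In particular, one may take $\tilde\lambda=\theta(1-p)/(C_0L(p)^{2d})$.

Finn and Stauffer obtained coexistence for $d\ge3$, $p\in(p'_c,1-p_c)$ and small $\lambda$. They posed the problem of establishing it for some $p<p'_c$. Our second result solves this problem. Throughout, $\kappa=d5^d$.

**Theorem 1.2.** *Let $d\ge3$ and $p_0\in(p'_c,1-p_c)$. There are $c_0=c_0(d)>0$ and $\lambda_0=\lambda_0(d,p_0)>0$ with the following property. If*

$$0<\lambda\le\lambda_0\qquad\text{and}\qquad p'_c-c_0\lambda^\kappa\le p\le p_0,$$

*then $FPP_\lambda$ survives almost surely. Moreover, with positive probability the two processes coexist and both occupy a positive density of sites.*

Strong survival for small $\lambda$ was proved in [FS] when $p<p''_c$, and the equality $p''_c=p'_c$ was conjectured there.

**Theorem 1.3.** *Let $d\ge3$. Then $p''_c=p'_c$. Moreover, for fixed $p\in(0,p'_c)$, as $\lambda\to0$,*

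$$\mathbb P(\text{strong survival}\mid o\in\mathcal C)=1-O(\lambda).$$

The three theorems give a dichotomy that includes the critical point.

**Corollary 1.4.** *Let $d\ge3$ and $p\in(0,1-p_c)$, and condition on $o\in\mathcal C$. As $\lambda\to0$, with probability $1-O(\lambda)$ there is strong survival if $p<p'_c$, and coexistence if $p\ge p'_c$.*

Finally, the range of $\lambda$ must shrink as $p\uparrow1-p_c$. In the plane it does so polynomially.

**Theorem 1.5.** *Let $d\ge2$. There are constants $C,A$ such that the following holds whenever $\Delta=1-p_c-p>0$ is small enough. If $C\Delta^{1/\kappa}\le\lambda\le1$, then $FPP_1$ almost surely dies out. If $d=2$ and $\lambda\le\Delta^A$, then $\mathcal A$ has positive density with positive probability.*

### 1.3 Multi-scale analysis of entrance times

Call a box *slow* if one of its neighbours is entered long after it. Call it *steep* if some nearby box was entered very much earlier than it.

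In a typical box, $FPP_\lambda$ needs a long time to cross even one edge. If such a box is not steep, then $FPP_\lambda$ has not had this time, and $FPP_1$ crosses the box unhindered. So a typical slow box is steep. This implication makes no mention of types, and we show that it passes from each scale to the next.

We also show that a steep box far from defects makes the box containing it at the next scale steep. Eventually that box contains the origin. It is then entered at time $0$ and cannot be steep. Hence typical boxes are not steep, and $FPP_1$ takes their long open paths.

### 1.4 Known results for FPPHE

Sidoravicius and Stauffer [SS] proved strong survival for fixed $\lambda<1$ and small $p$. This implies $p'_c>0$. Dauvergne and Sly [DS] developed a streamlined version with rare seeds and well-separated speeds. Candellero and Stauffer proved coexistence on hyperbolic non-amenable graphs [CS1], and showed that on some graphs the survival probability is not monotone [CS2]. To our knowledge, [FS] contains the strongest earlier results on $\mathbb Z^d$ for fixed $p$.

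Our multi-scale argument borrows from these works. The comparison of fast and delayed entrance times comes from [FS], and the jump in Lemma 4.5 is a version of their "path of jumps". Surrounding a defect by the fast process goes back to [HP, SS]. Starting at a large scale with a poor speed, and recovering a better speed afterwards, is a device also used in [DS]. Convergence of the density of $\mathcal A$ to $\theta(1-p)$, without the optimal rate, could presumably be extracted from [FS].

### 1.5 Related growth and percolation models

In the two-type Richardson model, coexistence is impossible for all but countably many ratios of the speeds [HP]. A recent preprint [AEK] treats all unequal speeds in the plane.

Percolation of the complement of the infinite cluster was studied, for bond percolation, by Grimmett, Holroyd and Kozma [GHK]. For Theorem 1.2 we use the enhancement method of Aizenman and Grimmett [AG]. Our enhancement needs no rerouting of pivotal paths, so the difficulty in high dimensions identified in [BBR] does not arise.

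For Theorem 1.3 we use the decision-tree method of Duminil-Copin, Raoufi and Tassion [DRT]. The obstacle is that no finite amount of information certifies that a site lies in $\mathcal C$. We overcome it by revealing a sparse random family of slabs in advance, and then using the slab argument of Chayes, Chayes and Newman [CCN].

### 1.6 Outline of paper

Section 2 constructs the model and lists the results that we quote. Section 3 treats the environment and Section 4 the entrance times. Section 5 studies the filled seeds. The theorems are proved in Section 6, and Section 7 contains open questions.

## 2 Preliminaries

Write $|\cdot|$ for the supremum norm, $B(x,r)=\{y\in\mathbb Z^d:|y-x|\le r\}$, and $\mathbf e_1,\dots,\mathbf e_d$ for the unit vectors. A *path* makes nearest-neighbour steps. A *chain* makes steps of supremum norm at most $1$. Constants $c,C$ depend only on $d$ unless stated otherwise.

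Under $\mathbf P=\mathbf P_p$, every site is a seed independently with probability $p$. Every edge $e$ carries independent exponential variables $t_e,s_e$ of mean $1$. The passage times of $FPP_1$ and $FPP_\lambda$ are $t_e$ and $s_e/\lambda$. The law of FPPHE is $\mathbb P=\mathbf P(\,\cdot\mid o\text{ is open})$.

Almost surely, each site $x$ has a type, $1$ or $\lambda$, and a finite occupation time $\tau(x)$. For a seed, $\tau(x)$ is its activation time. The origin has type $1$ and $\tau(o)=0$. We use only the following properties of the dynamics.

- For neighbours $x,y$, we have $\tau(y)\le\tau(x)+t_{xy}$ if $x$ has type $1$, and $\tau(y)\le\tau(x)+s_{xy}/\lambda$ otherwise.
- Each $y\ne o$ has a neighbour $x$, its *parent*, for which equality holds. Following parents leads to $o$.
- A site $y\neq o$ has type $1$ exactly when it is open and its parent has type $1$.

For finite $D\subset\mathbb Z^d$, let $\mathcal E(D)$ be the set of edges with an endpoint in $D$, and let $T(D)=\sum_{e\in\mathcal E(D)}t_e$.

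**Lemma 2.1.** *Let $t,h\ge0$. Suppose that every $e\in\mathcal E(D)$ has $s_e/\lambda>h+T(D)$, and that $\tau\ge t-h$ at both of its endpoints.*

*(a) Every $y\in D\setminus\{o\}$ with $\tau(y)\le t+T(D)$ has a parent of type $1$.*

*(b) Suppose that $x\in D$ has type $1$ and $\tau(x)\le t$. Then every site joined to $x$ by an open path in $D$ has type $1$ and is occupied by time $t+T(D)$.*

*Proof.* A parent of type $\lambda$ would give $\tau(y)>(t-h)+h+T(D)$, which proves (a). For (b), use induction along a self-avoiding open path from $x$. If all earlier sites of the path have type $1$, the next is occupied by time $t+T(D)$. By (a) it has type $1$. ∎

Given a point $v_*$ and an integer $r\ge1$, call $v$ *outer* if $|v-v_*|\ge2r$. Let $S=\{v:2r\le|v-v_*|\le3r\}$.

**Lemma 2.2.** *Let $d\ge2$.*

*(a) Any two points of $S$ are joined by a chain in $S$ with at most $14r$ steps.*

*(b) Any two outer points $u,w$ are joined by a chain of outer points with at most $|u-w|+14r$ steps. The chain stays within distance $5r$ of any cube containing $u$ and $w$.*

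*(c) A cube with more than $8r$ sites per side contains an outer point within distance $4r$ of each of its points.*

*Proof.* Take $v_*=0$. Inside $S$, any point reaches one of the points $\pm2r\mathbf e_i$ in at most $3r$ steps. Two of these points on different axes are joined in $4r$ steps, and at most two such moves are needed. This gives (a).

For (b), take a coordinatewise monotone chain with $|u-w|$ steps. If it has non-outer points, it visits $S$ before the first and after the last of them. Replace the part between these visits using (a). All of $S$ lies within distance $5r$ of any non-outer point.

For (c), if $w$ is not outer, then both points $w\pm4r\mathbf e_1$ are outer, and one of them lies in the cube. ∎

We quote the following facts about site percolation.

**(F1)** Let $p<1-p_c$. The probability that the configuration restricted to a cube of side $9L$ has two open clusters of diameter at least $L$ tends to $0$ as $L\to\infty$ [GM, PP]. Also $\theta(1-p)\ge c(1-p_c-p)$ [AB].

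**(F2)** Let $d\ge3$. Then $p'_c\le p_c<1/2$ [CR]. Hence, by [GM], there are $w_0\in\mathbb N$ and $\beta>0$ such that, for all $p\le1/2$, each site of the slab $\{0\le x_1<w_0\}$ lies in an infinite open cluster of that slab with probability at least $\beta$.

**(F3)** Let $d=2$ and $\Delta=1-p_c-p>0$. For some constant $A_0$, a chain of seeds joins $o$ to distance $n$ with probability at most $C\exp(-cn\Delta^{A_0})$. This is exponential decay beyond the near-critical correlation length, which is polynomial in $1/\Delta$; see [K] and [N]. We use it only for Theorem 1.5.

**(F4)** Let $g(p)$ be the probability of an event that is increasing in the seeds and depends on finitely many sites. Suppose that a randomised algorithm decides the event, querying each site with probability at most $\chi$. Then $g(1-g)\le\chi g'$. This is the OSSS inequality [OSSS] combined with Russo's formula.

## 3 Standard multi-scale analysis

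Nothing in this section depends on the dynamics. For an odd integer $L$, put

$$m_k=2^{k+3},\qquad r_k=4m_k,\qquad n_k=5^{k+5},\qquad \ell_0=L,\qquad \ell_{k+1}=n_k\ell_k.$$

Note that $n_k\ge90r_k$. The *$k$-boxes*

$$Q_k(v)=\{x:|x-\ell_kv|<\ell_k/2\},\qquad v\in\mathbb Z^d,$$

partition $\mathbb Z^d$. The box $Q_{k+1}(V)$ is the union of the $Q_k(v)$ with $|v-n_kV|<n_k/2$. We identify a box with its index. Write $x^{(k)}$ for the index of the $k$-box containing $x$, and put $Q_k(v;j)=\bigcup_{|w-v|\le j}Q_k(w)$.

### 3.1 Good boxes at scale 0

A site is *$k$-long* if an open path joins it to a site at distance $\ell_k$. Let $U_k(v)$ be the event that:

- every $Q_k(w)$ with $|w-v|\le1$ contains a $k$-long site, and
- any two $k$-long sites of $Q_k(v;1)$ are joined by an open path in $Q_k(v;4)$.

Let $\delta=10^{-15d}$. Define $L(p)$ as the least odd $L$ with $\mathbf P_p(U_0(0))>1-\delta$.

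For $p<1-p_c$ this is finite, by (F1) and because large boxes meet $\mathcal C$ with high probability. For fixed $L$, the probability $\mathbf P_p(U_0(0))$ is a polynomial in $p$. So $L(p)$ is locally bounded, and hence bounded on $[0,p_0]$ for $p_0<1-p_c$.

From now on $L=L(p)$. Put $T_0=2d(9L)^d/\delta$ and $\eta=1/T_0$.

**Definition 3.1** (Good box at scale 0). Write $D=Q_0(v;4)$. The $0$-box $v$ is *good* if $U_0(v)$ holds, $T(D)\le T_0$, and $s_e>\eta$ for all $e\in\mathcal E(D)$. Otherwise it is *bad*.

By Markov's inequality and a union bound, a $0$-box is bad with probability at most $3\delta$.

### 3.2 Good boxes at higher scales

**Definition 3.2** (Good box at scale $k+1$). Let $I_k(V)=B(n_kV,m_{k+1}n_k)$, viewed as a set of $k$-boxes. The $(k+1)$-box $V$ is *good* if any two bad $k$-boxes $u,w\in I_k(V)$ satisfy $|u-w|\le r_k$.

For a good $V$ we choose a *centre* $v_*$. It is a bad box of $I_k(V)$ if there is one. Otherwise it is any point at distance more than $4r_k$ from $I_k(V)\cup\{0\}$. In both cases, all boxes in $I_k(V)\setminus B(v_*,r_k)$ are good. The word "outer" refers to $v_*$ and $r=r_k$.

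**Lemma 3.3.** *The probability $\rho_k$ that a $k$-box is bad satisfies $\rho_k\le\exp(-2^k)$.*

*Proof.* By induction, the status of the $k$-box $v$ depends only on the sites and edges inside $Q_k(v;2m_k)$. So boxes at distance more than $r_k$ are independent, and

$$\rho_{k+1}\le(3m_{k+1}n_k)^{2d}\rho_k^2\le10^{2d(k+6)}\rho_k^2.$$

Since $\sum_{j\ge0}2^{-j}(j+6)=14$, we get $\rho_k\le(10^{14d}\rho_0)^{2^k}$. Finally, $10^{14d}\cdot3\delta<e^{-1}$. ∎

**Lemma 3.4.** *If the $k$-box $v$ is good, then $U_k(v)$ holds.*

*Proof.* This is true at scale $0$. Assume it at scale $k$, and let $V$ be a good $(k+1)$-box. Let $\Gamma$ be the set of $k$-long sites that lie in outer $k$-boxes inside $Q_{k+1}(V;3)$. Each such box meets $\Gamma$. Applying $U_k$ along the chains of Lemma 2.2(b), we see that any two sites of $\Gamma$ are joined by an open path in $Q_{k+1}(V;4)$.

Let $|V'-V|\le1$. By Lemma 2.2(c), the set $\Gamma$ meets both $Q_{k+1}(V')$ and $Q_{k+1}(V'+2\mathbf e_1)$. So $Q_{k+1}(V')$ contains a $(k+1)$-long site.

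Any $(k+1)$-long site of $Q_{k+1}(V;1)$ starts an open path of diameter at least $\ell_{k+1}$ in $Q_{k+1}(V;2)$. Every site of this path is $k$-long. The union of the non-outer boxes has diameter less than $4r_k\ell_k$, so the path meets $\Gamma$. This proves $U_{k+1}(V)$. ∎

### 3.3 Setting a local threshold for $\lambda$

For $z\in L\mathbb Z^d$, let $G_k(z)$ be the translate by $z$ of the event that the $k$-box $0$ is good. Thus the $k$-box $v$ is good exactly when $G_k(\ell_kv)$ holds.

For a site $x$, let $K_x$ be the least $K\ge0$ such that $G_k(z)$ holds for all $k\ge K$ and all $z\in L\mathbb Z^d\cap B(x,4r_k\ell_k)$. Then

$$\text{every $k$-box $v$ with $k\ge K_x$ and $|v-x^{(k)}|<4r_k$ is good.}\tag{1}$$

Put $D_k=(r_k\ell_k/L)^d$, so that $D_k\le e^{C(k+1)^2}$. Lemma 3.3 gives

$$\mathbf P(K_x>k)\le\sum_{j\ge k}9^dD_je^{-2^j}\le C\exp(-2^{k-1}).\tag{2}$$

With $K=K_x$, define

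$$W_x=B(x,4r_K\ell_K),\qquad H_x=\frac{10T_0\ell_K}{L}+T(W_x),\qquad \Lambda_x=\frac{\min\{\eta,\ \min_{e\in\mathcal E(W_x)}s_e\}}{1000H_x}.$$

The field $(\Lambda_x)$ does not depend on $\lambda$. It is stationary and ergodic under translations by $L\mathbb Z^d$.

**Lemma 3.5.** *For all $x$ and all $\lambda>0$, we have $\mathbf P(\Lambda_x\le\lambda)\le CL^{2d}\lambda$.*

*Proof.* Let $\mathcal F$ be generated by the seeds, the $t_e$, and the indicators of $\{s_e\le\eta\}$. Let $N_x$ count the edges of $\mathcal E(W_x)$ with $s_e\le\eta$. Then $K_x$, $H_x$ and $N_x$ are $\mathcal F$-measurable. Since $\mathbf P(s_e\le u\mid s_e\le\eta)\le2u/\eta$, taking $u=1000\lambda H_x$ gives

$$\mathbf P(\Lambda_x\le\lambda\mid\mathcal F)\le\mathbf 1_{\{u\ge\eta\}}+\frac{2uN_x}{\eta}\le\frac{2000\lambda}{\eta}H_x(1+N_x).$$

Define $H^{(k)}$ and $N^{(k)}$ like $H_x$ and $N_x$, with the fixed value $k$ in place of $K_x$. These two variables are independent. We have $\|H^{(k)}\|_2\le CL^dD_k$, and $N^{(k)}$ is binomial with mean at most $CD_k$. By Cauchy–Schwarz and (2),

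$$\mathbf E[H_x(1+N_x)]\le CL^d\sum_{k\ge0}D_k^2\,\mathbf P(K_x=k)^{1/2}\le CL^d.$$

Since $1/\eta\le CL^d$, the lemma follows. ∎

## 4 Multi-scale analysis of entrance times

The goal of this section is the following statement.

**Proposition 4.1.** *Almost surely on $\{o\in\mathcal C,\ \Lambda_o>\lambda\}$, all but finitely many sites $x\in\mathcal C$ with $\Lambda_x>\lambda$ have type $1$.*

### 4.1 Slow and steep boxes

Put $b_0=\eta/(16\lambda)$. If $\Lambda_o>\lambda$, then

$$b_0/60>H_o\ge\max\{T_0,T(W_o)\}.\tag{3}$$

We may therefore assume $T_0\le b_0/60$. Fix a parameter $a_0\in[T_0,b_0/60]$; both endpoints will be used. Define

$$a_{k+1}=(n_k+23r_k)a_k,\qquad b_{k+1}=n_k(1-4/m_{k+1})b_k.$$

We have $\sum_k23r_k/n_k<0.4$ and $\sum_k4/m_{k+1}=1/2$. It follows that

$$a_0\le a_k\le2a_0\ell_k/L,\qquad b_k\ge b_0\ell_k/(2L)\ge15a_k.\tag{4}$$

The *entrance time* of the $k$-box $v$ is $\sigma_k(v)=\min_{x\in Q_k(v)}\tau(x)$.

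**Definition 4.2.** The $k$-box $v$ is:

- *slow* if $\sigma_k(w)>\sigma_k(v)+a_k$ for some $w\in B(v,1)$;
- *steep* if $\sigma_k(u)\le\sigma_k(v)-m_kb_k$ for some $u\in B(v,m_k)$;
- *regular* if it is steep or is not slow.

Steepness does not depend on $a_0$. The box $0$ is never steep, because $\sigma_k(0)=0$.

**Lemma 4.3.** *If the $k$-box $v$ is steep, there is a slow $k$-box $v'$ with*

$$1\le|v'-v|\le m_k\qquad\text{and}\qquad\sigma_k(v')\le\sigma_k(v)-b_k|v'-v|.$$

*Proof.* Let $u$ witness steepness. Take a chain $u=u_0,\dots,u_j=v$ with $j=|u-v|\le m_k$. Since $\sigma_k(v)-\sigma_k(u)>ja_k$, some $u_i$ with $i<j$ is slow. For the first such $i$,

$$\sigma_k(u_i)\le\sigma_k(u)+ia_k\le\sigma_k(v)-(j-i)b_k.$$

Take $v'=u_i$. ∎

### 4.2 Regularity at scale 0

**Lemma 4.4.** *Let $v$ be a good $k$-box with $|v|\ge3$, and let $D=Q_k(v;4)$. Suppose that $\sigma_k\ge\sigma_k(v)-h$ on $B(v,5)$, and that $s_e/\lambda>h+T(D)$ for all $e\in\mathcal E(D)$. Then every $k$-long site of $Q_k(v;1)$ has type $1$ and is occupied by time $\sigma_k(v)+T(D)$.*

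*In particular, every good $0$-box $v$ with $|v|\ge3$ is regular.*

*Proof.* Apply Lemma 2.1 with $t=\sigma_k(v)$. By part (a), the first occupied site of $Q_k(v)$ has a parent $x\in Q_k(v;1)$ of type $1$. The ancestors of $x$ form an open path to $o$, and $|x|\ge\ell_k$. So $x$ is $k$-long. The first claim now follows from $U_k(v)$ and part (b).

Suppose that a good $0$-box $v$ with $|v|\ge3$ is not steep. The first claim applies with $h=8b_0$, since $8b_0+T_0<16b_0=\eta/\lambda$. Each neighbouring box contains a $0$-long site, so it is entered by time $\sigma_0(v)+T_0$. Hence $v$ is not slow. ∎

### 4.3 Regularity at higher scales

The next lemma is the main step, and it is deterministic.

**Lemma 4.5.** *Let $V$ be a good $(k+1)$-box whose centre satisfies $|v_*|\ge2r_k$. Suppose that all good $k$-boxes in $I_k(V)$ are regular. Then $V$ is steep in each of the following cases:*

*(i) $V$ is slow;*

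*(ii) $V$ contains a steep $k$-box $v$ with $|v-v_*|\ge3r_k$.*

*Proof.* Drop the subscript $k$ from $\sigma,a,b,m,n,r$, and write $M=m_{k+1}$. Let $S$ be the shell of Lemma 2.2 around $v_*$, and let $\sigma_S=\min_S\sigma$.

The box $0$ is outer. So the ancestors of any site in a non-outer box pass through a box of $S$. Therefore

$$\sigma(u)\ge\sigma_S\quad\text{for every non-outer }u.\tag{5}$$

*Step 1: a slow box that is entered early.* We find a slow outer box $v_0\in B(nV,2n)$ with

$$\sigma(v_0)\le\sigma_{k+1}(V)+a_{k+1}.\tag{6}$$

Let $u_0$ be the first $k$-box of $V$ to be entered. If $u_0$ is outer, put $u_1=u_0$. Otherwise let $u_1$ minimise $\sigma$ on $S$. In both cases $u_1$ is outer and $|u_1-u_0|\le5r$. By (5), we also have $\sigma(u_1)\le\sigma_{k+1}(V)$.

Next we choose an outer target $w$. In case (i), let $V'$ be a neighbour of $V$ that witnesses slowness. By Lemma 2.2(c), the box $V'$ contains an outer $k$-box $w$ within distance $4r$ of $u_0+n(V'-V)$. In case (ii), let $w$ be the slow box obtained by applying Lemma 4.3 to $v$. It is outer because $m\le r$.

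In both cases $|w-u_1|\le n+9r$. Lemma 2.2(b) gives a chain of outer boxes from $u_1$ to $w$ inside $B(nV,2n)$, with at most $n+23r$ steps.

This chain contains a slow box. In case (ii), the box $w$ is slow. In case (i), the absence of slow boxes would give

$$\sigma_{k+1}(V')\le\sigma(w)\le\sigma_{k+1}(V)+(n+23r)a=\sigma_{k+1}(V)+a_{k+1},$$

contrary to the choice of $V'$. The first slow box of the chain satisfies (6).

*Step 2: moving backwards in time.* We construct slow boxes $v_0,v_1,\dots$, stopping as soon as $|v_j-v_0|\ge(M-3)n$. Until then, we use two rules.

- At the first $j$ for which $v_j\in S$, we *jump*: $v_{j+1}$ is a slow box of $S$ with least entrance time.
- At every other $j$, we obtain $v_{j+1}$ by applying Lemma 4.3 to $v_j$.

Before stopping we have $v_j\in I_k(V)$. So if $v_j\notin B(v_*,r)$, then $v_j$ is good and slow, hence steep, and the second rule is legitimate. We check that the sequence never enters $B(v_*,r)$.

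Up to the jump, all the boxes are outer, because steps have size at most $m\le r$. Let $y$ be the box reached by the jump. By Lemma 2.2(a), a minimiser of $\sigma$ on $S$ is joined to $y$ by a chain in $S$ with at most $14r$ steps. The first slow box on that chain is entered by time $\sigma_S+14ra$, so the same holds for $y$. If a later $v_i$ lay in $B(v_*,r)$, then by (4) the first such box would satisfy

$$\sigma(v_i)\le\sigma(y)-b|v_i-y|\le\sigma_S+14ra-br<\sigma_S.$$

This contradicts (5).

Each use of the second rule lowers $\sigma$ by at least $b$, and $\sigma\ge0$. So the construction stops, say at $u$. The jump has size at most $6r$ and does not increase $\sigma$. Hence, by (6),

$$\sigma(u)\le\sigma_{k+1}(V)+a_{k+1}-b\big((M-3)n-6r\big)\le\sigma_{k+1}(V)-(M-4)nb.$$

The last step uses $a_{k+1}\le nb/2$ and $6r\le n/2$.

Now $(M-4)nb=Mb_{k+1}$. Also $|u-nV|\le(M-1)n+6r\le Mn$, so $u$ lies in a $(k+1)$-box within distance $M$ of $V$. Thus $V$ is steep. ∎

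**Lemma 4.6.**

*(a) For every $a_0\in[T_0,b_0/60]$ and every $k$, each good $k$-box $v$ with $|v|>2m_k$ is regular.*

*(b) Suppose that $o\in\mathcal C$, $\Lambda_o>\lambda$ and $a_0=b_0/60$. Then for $k\ge K_o$ every good $k$-box is regular.*

*Proof.* (a) Scale $0$ is covered by Lemma 4.4. If $|V|>2m_{k+1}$, then every $v\in I_k(V)$ has $|v|>m_{k+1}n_k>2r_k$. So Lemma 4.5(i) gives the inductive step.

(b) Let $K=K_o$. By (1) and Lemma 3.4, open paths in $W_o$ join $o$ to every $Q_K(w)$ with $|w|\le2m_K+1$. Apply Lemma 2.1 with $D=W_o$ and $t=h=0$. By (3), each of these boxes has

$$0\le\sigma_K(w)\le T(W_o)\le a_K.$$

So no box in $B(0,2m_K)$ is slow. Together with (a), this proves the claim at scale $K$.

For $k\ge K$, property (1) shows that the centre of every good $(k+1)$-box has $|v_*|\ge4r_k$. Lemma 4.5(i) again gives the inductive step. ∎

### 4.4 Proof of Proposition 4.1

By (2) and the Borel–Cantelli lemma, only finitely many $x$ have $o\in W_x$. So all but finitely many $x$ have both of the following properties.

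- We have $o\notin W_x$.
- For every $k<K_o$ and $V\in B(x^{(k+1)},5)$, the set $I_k(V)$ is disjoint from $B(0,2r_k)$.

Fix such an $x\in\mathcal C$ with $\Lambda_x>\lambda$, and write $K=K_x$.

We first show that no $K$-box $v\in B(x^{(K)},5)$ is steep. For this, take $a_0=b_0/60$. For $k\ge K$, let $v^k$ be the $k$-box containing $Q_K(v)$, so that $|v^k-x^{(k)}|\le5$.

By (1), the box $v^{k+1}$ is good, and its centre satisfies $|v_*-v^k|\ge4r_k-5\ge3r_k$. The other hypotheses of Lemma 4.5 also hold. For $k\ge K_o$, this follows from (1) at $o$ and Lemma 4.6(b). For $k<K_o$, it follows from the second property above and Lemma 4.6(a).

So if $v$ were steep, Lemma 4.5(ii) would make every $v^k$ steep. This is impossible, because $v^k=0$ for large $k$.

Now take $a_0=T_0$, which does not affect steepness. Since $o\notin W_x$, the boxes of $B(x^{(K)},5)$ have norm greater than $2m_K$. They are good and not steep, so by Lemma 4.6(a) none of them is slow. By (4),

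$$\sigma_K\ge\sigma_K(x^{(K)})-10T_0\ell_K/L\quad\text{on }B(x^{(K)},5).$$

Since $\Lambda_x>\lambda$, we have $s_e/\lambda>H_x$ on $\mathcal E(W_x)$. So Lemma 4.4 applies to $x^{(K)}$ with $h=10T_0\ell_K/L$. The site $x\in\mathcal C$ is $K$-long, and therefore has type $1$. ∎

## 5 Percolation of filled seeds

For $Z\subset\mathbb Z^d$, let $F(Z)$ be the set of sites from which no infinite self-avoiding path avoids $Z$. Let $F_N(Z)$ be the set of sites from which no path avoiding $Z$ reaches the complement of $B(o,N)$. Both sets contain $Z$, and $F_N(Z)$ increases to $F(Z)$. If $Z$ is the set of seeds, then $F(Z)=X$.

### 5.1 The gain made by $FPP_\lambda$

**Proposition 5.1.** *Let $d\ge2$. There is $c_1=c_1(d)>0$ such that the following holds for $p\in(0,1)$, $\lambda\le1$ and $p^+=p+c_1p(1-p)\lambda^\kappa$.*

*(a) If $p^+>p'_c$, then $FPP_\lambda$ survives almost surely.*

*(b) If $p^+>1-p_c$, then $FPP_1$ almost surely dies out.*

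FPPHE is not monotone, so we need a local event that helps $FPP_\lambda$ whatever happens elsewhere. Let $R_y=B(y,2)\setminus B(y,1)$, which is connected. Let $E_y$ be the event that:

- $s_e\le\lambda$ for all edges inside $B(y,2)$;
- $t_e\le1$ for all edges inside $R_y$;
- $t_e>5^d$ for all edges with an endpoint in $B(y,1)$.

Its probability $\gamma$ satisfies $\gamma\ge c\lambda^\kappa$. Call $y$ a *trap* if $E_y$ holds and some seed in $R_y$ has a nearest neighbour in $B(y,1)$.

**Lemma 5.2.** *If $y$ is a trap and $o\notin B(y,1)$, then every site of $B(y,1)$ has type $\lambda$.*

*Proof.* Let $t=\min_{R_y}\tau$. No site of $B(y,2)$ is occupied before time $t$. So any site of type $1$ in $B(y,1)$ has $\tau>t+5^d$.

Both types cross each edge of $R_y$ within time $1$. So the seed in the definition of a trap is active by time $t+5^d-3^d$. Follow a self-avoiding path that starts at this seed and then stays in $B(y,1)$. It has at most $3^d$ steps. By induction along the path, each of its sites is occupied by time $t+5^d$, and therefore has type $\lambda$. ∎

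Let $\hat Z$ be the union of the seeds and the cubes $B(y,1)$ around all traps $y$.

Call a family $\Phi$ of subsets of $\mathbb Z^d$ *admissible* if it is increasing, depends on finitely many sites, and satisfies

$$Z\cap B(x,1)=\emptyset\ \text{ and }\ Z\cup\{x\}\in\Phi\quad\Longrightarrow\quad Z\in\Phi.\tag{7}$$

**Lemma 5.3.** *If $c_1$ is small enough, then $\mathbf P_p(\hat Z\in\Phi)\ge\mathbf P_{p^+}(\text{the set of seeds is in }\Phi)$ for every admissible $\Phi$.*

*Proof.* Give each site $y$ an independent switch, which is on with probability $q\le1/2$. Define $Z$ like $\hat Z$, using only the traps whose switches are on. Then $Z$ is increasing in the seeds and in the switches. Let $g(p,q)$ be the probability that $Z\in\Phi$. We claim that

$$\mathbf P(\text{the seed variable at }x\text{ is pivotal})\le\frac{C}{p(1-p)\gamma}\sum_{y\in B(x,5)}\mathbf P(\text{the switch at }y\text{ is pivotal}).\tag{8}$$

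Start from a configuration in which $x$ is pivotal. Place a seed at $x$, and turn off the switches of $B(x,5)$ one at a time. If the event $\{Z\in\Phi\}$ is lost at some step, we have found a pivotal switch.

Otherwise, remove the seed at $x$. By monotonicity, now $Z\notin\Phi$. On the other hand $Z\cup\{x\}\in\Phi$, because $x$ influences only traps in $B(x,2)$, and these are off. By (7), the set $Z$ contains some $z\in B(x,1)\setminus\{x\}$. This site is a seed, again because the nearby switches are off.

Choose $i$ with $z_i\ne x_i$, and put $y=x-(z_i-x_i)\mathbf e_i$. Then $x\in B(y,1)$, and $z\in R_y$ has a nearest neighbour in $B(y,1)$. The passage times inside $B(y,2)$ influence only traps in $B(x,5)$, so they have no effect on the present $Z$. Resample them. With probability $\gamma$ the event $E_y$ holds, and then the switch at $y$ is pivotal.

Only boundedly many switches were changed, and turning a switch off does not decrease probability. Setting the state of $x$ costs a factor of at most $1/(p(1-p))$. This proves (8).

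Summing over $x$ and using Russo's formula gives, for some $C_1\ge1$,

$$\partial_pg\le\frac{C_1}{p(1-p)\gamma}\,\partial_qg.$$

Let $\bar p=p+p(1-p)\gamma/(4C_1)$. For $u\in[p,\bar p]$ we have $u(1-u)\ge p(1-p)/2$. So $g$ is non-decreasing along the segment from $(\bar p,0)$ to $(p,1/2)$. Since $Z\subset\hat Z$, and $\bar p\ge p^+$ for small $c_1$, the lemma follows. ∎

*Proof of Proposition 5.1.* Suppose that $Z\cap B(x,1)=\emptyset$. A path avoiding $Z$ can be diverted around $x$ through the connected set $B(x,1)\setminus\{x\}$. If the path ends at $x\notin B(o,N)$, first extend it by one step away from $B(o,N)$. Hence $F_N(Z\cup\{x\})=F_N(Z)\cup\{x\}$.

Moreover, $B(x,1)$ is either contained in $F_N(Z)$ or disjoint from it. So adding $x$ to $Z$ either leaves $F_N(Z)$ unchanged or adds one isolated point. For $N>n\ge1$, the following families are therefore admissible:

$$\{Z:F_N(Z)\text{ contains a path from }o\text{ to distance }n\},\qquad\{Z:F_N(Z)\supset B(o,1)\}.$$

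Apply Lemma 5.3, let $N\to\infty$ and then $n\to\infty$, and use ergodicity. In case (a), the set $F(\hat Z)$ almost surely has an infinite component. In case (b), almost surely $F(\hat Z)=\mathbb Z^d$.

By Lemma 5.2, we have $\mathcal A\cap\hat Z\subset B(o,2)$. The set $\mathcal A$ is connected and contains $o$. So outside $B(o,2)$, the set $\mathcal A\cap F(\hat Z)$ lies in finite components of $\mathbb Z^d\setminus\hat Z$ that meet $B(o,3)$. Hence $\mathcal A\cap F(\hat Z)$ is finite, which gives both claims. ∎

### 5.2 Sharpness of the transition

**Proposition 5.4.** *Let $d\ge3$ and $0<p<p'_c$. Then $\psi_n(p)\le C\exp(-cn^{1/(4d+4)})$, with $c,C$ depending on $d$ and $p$.*

Set $\psi_0=1$, $\Psi_n=\frac1n\sum_{i=0}^{n-1}\psi_i$ and $\alpha=1/(2d+2)$. Both $\psi_n$ and $\Psi_n$ are non-increasing in $n$ and non-decreasing in $p$. Recall $w_0$ and $\beta$ from (F2).

**Lemma 5.5.** *For $0<p<q\le1/2$ and $n\ge1$,*

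$$\psi_n(p)\le\beta^{-1}\exp\big(-c(q-p)\Psi_n(q)^{-\alpha}\big).$$

*Proof.* Write $\Psi=\Psi_n(q)$ and $R=w_0\lceil\Psi^{-\alpha}\rceil$. We work at an arbitrary seed density in $[p,q]$.

*The slabs.* Let $\zeta$ be uniform on $\{0,\dots,R-1\}$. Let $\mathcal G$ be the union of the slabs $\{h\le x_i<h+w_0\}$, over all $i\le d$ and all $h\equiv\zeta\pmod R$. A given site lies in $\mathcal G$ with probability at most $dw_0/R$.

Let $J(y,j)$ be the event that the open cluster of $y$ in $B(y,j)$ reaches distance $j$ from $y$, but meets no infinite open cluster of $\mathcal G$. We claim that

$$\mathbf P(J(y,j))\le2d(1-\beta)^{\lfloor j/R\rfloor}.\tag{9}$$

Fix $\zeta$ and consider the face $\{x_1=y_1+j\}$. There are at least $\lfloor j/R\rfloor$ values $h\equiv\zeta\pmod R$ in $(y_1,y_1+j]$. For each of them, let $A_h$ be the event that:

- an open path in $B(y,j)\cap\{x_1<h\}$ joins $y$ to a site $z$ with $z_1=h-1$, and
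- for the first such $z$ in a fixed order, $z+\mathbf e_1$ is not in an infinite open cluster of $\{h\le x_1<h+w_0\}$.

If $J(y,j)$ occurs and the cluster reaches this face, then all the $A_h$ occur. The event $A_h$ is determined by the sites of $\{x_1<h+R\}$. Given the sites of $\{x_1<h\}$, it has probability at most $1-\beta$. A union bound over the faces proves (9).

*The algorithm.* Fix $N>n$, and let $X_N$ be $F_N$ applied to the set of seeds. Let $g$ be the probability that $X_N$ contains a path from $o$ to distance $n$. This event depends only on $B(o,N+1)$, and all queries below are restricted to that cube.

First query the sites of $\mathcal G$. To *test* a site $y$, query $B(y,j)$ for $j=0,1,\dots$ until it is known whether $y\in X_N$. If $J(y,j)$ fails, the test ends by radius $j$. Indeed, by then we have seen either the whole open cluster of $y$ with its boundary, or an open path from $y$ that leaves $B(o,N)$.

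Choose $i$ uniformly in $\{1,\dots,n\}$ and test all $y$ with $|y|=i$. Then keep testing the sites of $B(o,n)$ that neighbour a tested site of $X_N$. This decides the event, since every path from $o$ to distance $n$ meets $\{|x|=i\}$.

*The query probabilities.* A site $y$ is tested only if $|y|=i$, or if some neighbour $y'\in B(o,n)$ is joined in $X$ to $\{|x|=i\}$. For given $y'$ and $i$, the latter has probability at most $\psi_{||y'|-i|}(q)$. Averaging over $i$, and using $1/n\le\Psi$, we see that $y$ is tested with probability at most $(4d+1)\Psi$.

The test of $y$ queries a site $z\ne y$ only on $J(y,|y-z|-1)$. By Cauchy–Schwarz and (9), any site $z$ is queried with probability at most

$$\frac{dw_0}{R}+C\Psi^{1/2}\sum_ye^{-c|y-z|/R}\le\frac CR+CR^d\Psi^{1/2}\le C\Psi^\alpha.$$

By (F4), the derivative of $\log\frac g{1-g}$ is at least $c\Psi^{-\alpha}$ on $[p,q]$. Also $1-g(q)\ge\mathbf P_q(o\in\mathcal C)\ge\beta$. Integrate, and let $N\to\infty$. ∎

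*Proof of Proposition 5.4.* We iterate in the manner of Menshikov [M]. Suppose that $\Psi_n(q)\le u$ with $u$ small and $q\le1/2$, and that $q'=q-u^{\alpha/2}>0$. Lemma 5.5 gives

$$\psi_n(q')\le\beta^{-1}\exp(-cu^{-\alpha/2})\le u/4.$$

Hence

$$\Psi_{4n}(q')\le\tfrac14\Psi_n(q)+\psi_n(q')\le u/2.\tag{10}$$

Now fix $p<p_1<q<p'_c$. Choose $u$ small enough for (10), and such that $\sum_{j\ge0}(2^{-j}u)^{\alpha/2}\le q-p_1$. Since $\psi_n(q)\to0$, there is $n_*$ with $\Psi_{n_*}(q)\le u$.

Iterating (10) gives $\Psi_{4^jn_*}(p_1)\le2^{-j}u$ for all $j$. So $\Psi_n(p_1)\le C(d,p)\,n^{-1/2}$. One more application of Lemma 5.5, between $p$ and $p_1$, completes the proof. ∎

## 6 Proofs of Theorems 1.1, 1.2, 1.3 and 1.5

*Proof of Theorem 1.1.* By Lemma 3.5 and the ergodic theorem, the set $\{x:\Lambda_x\le\lambda\}$ almost surely has density at most $CL^{2d}\lambda$. Also

$$\mathbb P(\Lambda_o\le\lambda)\le\mathbf P(\Lambda_o\le\lambda)/p_c\le CL^{2d}\lambda.$$

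Proposition 4.1 now gives the upper bound.

For the lower bounds, given a site $y$, put $x=y+\mathbf e_1$, $u=y+\mathbf e_2$ and $z=y+\mathbf e_1+\mathbf e_2$. Let $A_y$ be the event that $t_{yu}<1$, $t_{uz}<1$, $s_{zx}<\lambda$, and $t_e>3$ for all other edges at $y$. It has probability at least $c\lambda$.

Suppose that $A_y$ holds, $z$ is a seed, and $y$ and $u$ have type $1$. Then $\tau(x)<\tau(y)+3$, so $y$ is not the parent of $x$. We combine this observation with two arrangements of seeds. Each has positive probability, by a finite modification, and is independent of $A_y$.

In the first, $y\in\mathcal C$, the sites $u$ and $x$ are open, and $y$ is the only open neighbour of $x$. If $A_y$ holds and $x\ne o$, then $u$ and $x$ cannot both have type $1$. Both lie in $\mathcal C$, so the ergodic theorem gives the lower bound on the density.

In the second, $y=o$ and $x\in\mathcal C$. The open neighbours of $o$ are exactly $u$ and $x$, and $o$ is the only open neighbour of $u$. On $A_o$, the site $u$ is the first to be occupied after $o$, so it has type $1$. Then $o$ is not the parent of $x$, and $\mathcal A=\{o,u\}$. ∎

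*Proof of Theorem 1.2.* Recall that $0<p'_c<1/2$. Choose $0<c_0<\min\{p'_c/2,\ c_1p'_c/4\}$. If $\lambda\le1$ and $p\ge p'_c-c_0\lambda^\kappa$, then $p^+>p'_c$. So $FPP_\lambda$ survives almost surely, by Proposition 5.1(a). It occupies all the seeds, so it has positive density.

Choose $\lambda_0\le1$ with

$$C_0\lambda_0\sup_{p\le p_0}L(p)^{2d}<\theta(1-p_0).$$

For all $p\le p_0$ and $\lambda\le\lambda_0$, we then have $\varepsilon<\theta(1-p)\le\mathbb P(o\in\mathcal C)$. By Theorem 1.1, with positive probability $\mathcal A$ has lower density at least $\theta(1-p)-\varepsilon>0$. ∎

*Proof of Theorem 1.3.* Proposition 5.4 gives $p''_c=p'_c$. Fix $p\in(0,p'_c)$. In this proof, constants may depend on $p$ but not on $\lambda$. Let

$$Y=X\cup\{x:\Lambda_x\le\lambda\}.$$

On $\{o\in\mathcal C,\ \Lambda_o>\lambda\}$, Proposition 4.1 shows that all but finitely many sites outside $Y$ have type $1$. By Lemma 3.5, it is therefore enough to prove that, for small $\lambda$, the set $Y$ almost surely has no infinite component.

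We first approximate $Y$ locally. For large $n$, let $k$ be maximal with $10r_k\ell_k\le n$. Define $Y_n$ like $Y$, with two changes. Replace $X$ by the set of sites that have no open path to distance $n$. In the definition of $K_x$, impose only the conditions at scales below $k$.

The event $\{x\in Y_n\}$ depends only on the variables in $B(x,n)$. It differs from $\{x\in Y\}$ only if $K_x>k$, or if the open cluster of $x$ is finite and reaches distance $n$. We have $n\le Le^{C(k+1)^2}$. So by (2), and by (9) with $R=w_0$, this has probability at most $Cn^{-2d}$.

Let $\pi(n)$ be the supremum over $z$ of the probability that $Y$ contains a path from $B(z,n)$ to $\{|x-z|=3n\}$. Such a path at scale $10n$ meets the spheres of radii $10n$ and $30n$ around $z$. Cover each sphere by boundedly many cubes of radius $n$ centred on it. The path then yields two crossings at scale $n$, with centres at least $20n$ apart. For $Y_n$ these two crossings are independent. Hence, for large $n$,

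$$\pi(10n)\le C_2\big(\pi(n)^2+n^{-d}\big).$$

Choose a large $n_*$ such that $C_2n_*^{-d}$ and $(2n_*+1)^d\psi_{2n_*}(p)$ are both at most $1/(4C_2)$. This is possible by Proposition 5.4. By Lemma 3.5, for small $\lambda$ the sets $X$ and $Y$ differ in a given cube of radius $3n_*$ with probability at most $1/(4C_2)$. So $\pi(n_*)\le1/(2C_2)$.

By induction along $n=10^jn_*$,

$$\pi(10n)\le\tfrac12\pi(n)+C_2n^{-d}\le\frac1{2C_2}.$$

Therefore $\pi(10^jn_*)\to0$, and $Y$ has no infinite component. ∎

*Proof of Theorem 1.5.* The first claim follows from Proposition 5.1(b), since $p(1-p)$ is bounded below for $p$ near $1-p_c$.

Let $d=2$, and let $L$ be the least odd integer above $\Delta^{-2A_0}$. By (F3), for small $\Delta$, with probability greater than $1-\delta$ no chain of seeds of diameter at least $L/10$ meets $Q_0(0;4)$. Work on this event.

Cut each row and each column of $0$-boxes in $Q_0(0;4)$ into four strips of nearly equal width. By planar duality, every strip has a lengthwise open crossing. These crossings form a connected set that meets every $0$-box of $Q_0(0;4)$. They also meet every path in $Q_0(0;4)$ of diameter at least $L$, since such a path traverses some strip. So $U_0(0)$ holds.

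Hence $L(p)\le C\Delta^{-2A_0}$. By (F1), we have $\theta(1-p)\ge c\Delta$. Theorem 1.1 now gives the claim with $A=8A_0+2$. ∎

## 7 Concluding remarks and open questions

Theorem 1.2 gives coexistence on an interval of seed densities below $p'_c$, but the interval is short. It does not settle whether, for $d\ge3$, every $p\in(0,1-p_c)$ admits coexistence for some $\lambda$. That question from [FS] remains open, as does coexistence in the plane.

The exponent $\kappa$ comes from asking every edge around a trap to be fast, and we do not expect it to be optimal. Theorem 1.1 suggests a linear law.

**Question 7.1.** For $d\ge3$ and small $\lambda$, is there coexistence when $p'_c-c\lambda\le p\le p'_c$, and strong survival when $p\le p'_c-C\lambda$?

**Question 7.2.** For $d=2$, does $FPP_1$ survive with positive probability whenever $\lambda\le c(1-p_c-p)$?

Our estimates leave out an event of probability $O(\lambda)$, on which $FPP_1$ might survive with zero density.

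**Question 7.3.** For small $\lambda$, does $FPP_1$ have positive density almost surely on the event that it survives?
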